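# Stationarity of threshold autoregressions is harder than the halting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the scalar threshold autoregression with two regimes, delay one, threshold zero and Gaussian noise. For a certain fixed order, deciding from the coefficients whether the model is stationary is Σ⁰₂-complete. Hence no algorithmically verifiable condition characterises either stationarity or nonstationarity. We also prove that stability of piecewise linear systems on two half-spaces is undecidable.

## 1. Introduction

Ling and Tong [15] developed their test for threshold moving averages partly as preparation for a systematic theory of threshold ARMA models. The first question in such a theory is which models are stationary. We show that this question has no effective answer, already for Tong's classical model

$$Y_t=\sum_{i=1}^p\phi_iY_{t-i}+I(Y_{t-1}\le0)\sum_{i=1}^p\psi_iY_{t-i}+\varepsilon_t. \tag{1}$$

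The noise is *admissible* if it is i.i.d. with finite mean and a bounded, continuous, positive density $f$. Put $X_t=(Y_t,\dots,Y_{t-p+1})$, and let $\|\cdot\|$ be the maximum norm. The model is:

- *stationary* if the Markov chain $X$ has an invariant probability;
- *geometrically ergodic* if, in addition, the law of $X_t$ converges to it geometrically in total variation from every initial state;
- *explosive* if $\|X_t\|\to\infty$ a.s. from every initial state.

### Previous results

Pure threshold moving averages are stationary under mild conditions [14]. With an autoregressive part, exact conditions are known in first order. For $p=1$ and regime slopes $a,b$, the condition is $a<1$, $b<1$, $ab<1$ (Petruccelli and Woolford [17]). This was extended to several regimes [7], general delay [9] and first-order threshold ARMA models [6].

In higher order there are sufficient conditions [8, 11] and results for special classes [5]. Cline and Pu [10] give a sharp criterion when the noise scales with the state, which excludes (1).

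For deterministic linear systems switching between two half-spaces, Blondel and Tsitsiklis [4] proved that stability is NP-hard. To my knowledge, its decidability has remained open. Undecidability is known when the number of affine pieces is unrestricted [2, 3], and for constrained random walks [12].

The closest result is that of Baeumer and Kresin [1], who prove that stationarity of multivariate ReLU Hawkes processes is undecidable. Their dimension and number of nonlinearities grow with the instance, and they leave open whether their problem is semidecidable.

### New results

A set is Σ⁰₂ if it has the form $\{e:\exists k\,\forall t\ R(e,k,t)\}$ with $R$ decidable. It is Σ⁰₂-complete if, in addition, every Σ⁰₂ set reduces to it by a computable map. Such a set is undecidable even with an oracle for the halting problem [19].

**Theorem 1.** There are an order $p$ and a curve $r\mapsto(\phi(r),\psi(r))\in\mathbb R^{2p}$, whose coordinates are rational polynomials of degree at most two, with the following properties.

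1. For standard Gaussian noise, the set of rational $r$ for which (1) is stationary is Σ⁰₂-complete. So is the set of all stationary points of $\mathbb Q^{2p}$.
2. Fix any admissible noise, and consider algorithms that take rational coefficients as input and need not terminate. An algorithm that accepts only stationary models fails to accept some geometrically ergodic model on the curve. An algorithm that accepts only nonstationary models fails to accept some explosive model on the curve.
3. For any admissible noise, the stationarity region in $\mathbb R^{2p}$ is not semialgebraic.

Part 2 applies to every criterion with checkable certificates, such as a hierarchy of joint spectral radius bounds or a search for verifiable Lyapunov functions. The hardness passes to every class containing (1), including threshold ARMA models.

**Theorem 2.** Given rational companion matrices $A_1,A_2$, it is undecidable whether all trajectories of
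$$x_{t+1}=A_1x_t\ \text{ if }(x_t)_1\le0,\qquad x_{t+1}=A_2x_t\ \text{ otherwise}$$
converge to zero. Here the dimension is part of the input.

The order in Theorem 1 is enormous, and the regression function is discontinuous. Nothing is claimed about small orders or continuous threshold models.

The proof has two main ingredients. First, a single threshold can run an automaton encoded in the gaps between large values of the series, and every large path either runs that automaton or collapses (Section 2). Second, the automaton has a timer whose running time is limited by the noise (Sections 3–5). This is what takes the problem beyond the halting problem.

The stack encoding follows Siegelmann and Sontag [18]. Letting the scale grow to protect a computation from noise is also used in [1].

## 2. Running an automaton with one threshold

An *automaton* is a finite directed graph with numbers $a_{v,1},\dots,a_{v,m}\in[-Q,Q]$ at each vertex $v$, where $m\ge2$ and $Q\ge1$ are integers. A *run with error $E$* is a walk $(v_k)$ together with **positive** numbers $u_k$ such that

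$$\Big|u_k-\sum_{j=1}^m a_{v_k,j}u_{k-j}\Big|\le E \tag{2}$$

whenever the terms are defined.

Fix a rational $\delta\in(0,1)$. A run with error zero, indexed from $k=-2m$, is *regular* if:

- (R1) $u_k\ge\delta u_j$ whenever $j\le k+m+1$;
- (R2) for $k\ge1$, every successor $v\ne v_k$ of $v_{k-1}$ has $\sum_j a_{v,j}u_{k-j}\le0$.

### 2.1 Construction

**The refined graph.** Put $h=3m$. The vertices are the pairs $q=(v,i)$ with $i\in\mathbb Z/(h+3)$. The *phase* of $q$ is $i\bmod3$. In phases 0 and 1 there is one edge, $(v,i)\to(v,i+1)$. In phase 2 there is an edge $(v,i)\to(v',i+1)$ for each edge $v\to v'$. No closed walk has length between 1 and $h$.

Each vertex has a *value* $\sum_{j=1}^h\alpha_{q,j}x_{n-j}$ and a *guard* $\sum_{j=1}^h\beta_{q,j}x_{n-j}$:

| Phase | Value | Guard |
|---|---|---|
| 1 | $x_{n-1}$ | $x_{n-1}/4$ |
| 2 | $x_{n-1}+Q\sum_{j=1}^m x_{n+1-3j}$ | $x_{n-1}-x_{n-2}/2$ |
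| 0 | $x_{n-1}-x_{n-3}-\sum_{j=1}^m(Q-a_{v,j})x_{n-3j}$ | equal to the value |

If each $x_n$ equals the value of its vertex, the phase-0 terms satisfy (2) with error zero. Also,

$$\beta_{q,j}\le\alpha_{q,j}\ \text{ for all }j,\qquad \beta_{q,j}\le0\ \text{ for }j\ge2. \tag{3}$$

**Lags.** Assign distinct powers of five $d_q$ to the vertices. If $\sum n_qd_q=0$ with integers $|n_q|\le4$, then every $n_q$ is zero. Put
$$D=\max d_q,\qquad G=10D,\qquad N=hG+D.$$

A lag $\ell\in[2,N]$ is *allowed, of level $j\in[1,h]$*, if $\ell=jG+d_q-d_{q'}$ for some walk of length $j$ from $q'$ to $q$. The lag then determines $j$, $q$ and $q'$. In particular, level-1 lags correspond to edges. All other lags in $[2,N]$ are *forbidden*.

**Lemma 3.** Suppose all differences among $t_0<t_1<t_2<t_3$ are allowed, and the consecutive ones have level 1, with edges $e_1,e_2,e_3$. Then $e_1e_2e_3$ or $e_3e_2e_1$ is a walk.

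*Proof.* Write $\partial e=[\text{head}]-[\text{tail}]$, a formal sum of vertices. A sum of $j\le3$ consecutive gaps lies within $3D$ of $jG$, so it has level $j$. By the choice of the $d_q$, each of
$$\partial e_1+\partial e_2,\qquad \partial e_2+\partial e_3,\qquad \partial e_1+\partial e_2+\partial e_3$$
has the form $[q]-[q']$. The first two facts show that adjacent edges concatenate in one order or the other.

Let $e_2=(a,b)$. If the two orders disagree, then $e_1,e_3$ both end at $a$ or both start at $b$. There are no loops or 2-cycles, so the triple sum then has $\ell^1$ norm four, a contradiction. ∎

**The model.** Set
$$\delta'=\frac{\delta}{1+mQ},\quad \kappa=\frac{\delta'}{8h},\quad \theta=\frac\kappa5,\quad H=\frac{8NQ}\kappa,\quad K=2H^{N+1}.$$
For an allowed lag $\ell=jG+d_q-d_{q'}$, put $c_\ell=\alpha_{q,j}$ and $\gamma_\ell=\beta_{q,j}-\kappa$. For a forbidden lag, put $c_\ell=0$ and $\gamma_\ell=-K$. Then

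$$c_\ell-\gamma_\ell\ge\kappa,\qquad \sum_\ell|c_\ell|\le3NQ. \tag{4}$$

Sums and maxima over $\ell$ always run over $[2,N]$. For a small $\eta>0$, define the model by

$$w_t=Y_t+\eta\sum_\ell\gamma_\ell Y_{t+1-\ell}, \tag{5}$$

$$w_t=I(Y_{t-1}\le0)\Big(-\frac{w_{t-1}}\eta+\sum_\ell c_\ell w_{t-\ell}\Big)+\varepsilon_t. \tag{6}$$

Substituting (5) into (6) gives a model (1) of order $p=2N-1$. Its coefficients are polynomials of degree at most two in the $a_{v,j}$. Call a time $t$ *open* if $Y_{t-1}\le0$, and *closed* otherwise.

In this section, the constants in $O(\cdot)$ are computable from the graph, $m$, $Q$ and $\delta$, and **do not depend on $\eta$**. We fix a rational $\eta$ small enough for the finitely many estimates below. It is computable from the same data. Constants called $C$ may depend on $\eta$.

**Schedules.** A *schedule* is a walk $(q_n)$ in the refined graph, with times satisfying $t_n-t_{n-1}=G+d_{q_n}-d_{q_{n-1}}$. The scheduled times in $[t_n-N,t_n)$ are exactly $t_{n-h},\dots,t_{n-1}$.

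To *impose* a schedule is to replace the indicator in (6) by 1 at scheduled times and by 0 elsewhere. Then $w_t=\varepsilon_t$ off the schedule, and $x_n=w_{t_n}$ satisfies

$$x_n=\sum_{j=1}^h\alpha_{q_n,j}x_{n-j}+\zeta_n. \tag{7}$$

Here $\zeta_n$ is $\varepsilon_{t_n}$ plus a linear combination, with coefficients $O(1/\eta)$, of the unscheduled $w$'s in $[t_n-N,t_n)$. The phase-0 terms therefore obey the recurrence in (2), with residual $\zeta_n+\zeta_{n-1}+\zeta_{n-2}$.

### 2.2 Regular runs are realised

Given a regular run, lift its walk to a schedule in which $q_{3k}$ has phase 0 and lies over $v_k$, with $t_0=0$. For $k\ge-m$, put
$$x_{3k}=x_{3k+1}=u_k,\qquad x_{3k+2}=u_k+Q\sum_{j=0}^{m-1}u_{k-j}.$$
For $t\ge1-N$, let $\bar w_t=x_n$ if $t=t_n$, and $\bar w_t=0$ otherwise. Put $W_t=\max_{s\le t}\bar w_s$. Define $\bar Y$ from $\bar w$ by (5), with $\bar Y_t=0$ for $t<1-N$.

**Proposition 4.** For the duration of the run, $\bar Y$ solves (1) with zero noise, and its open times $t\ge1$ are exactly the scheduled times. Moreover, for $t\ge0$,

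$$\|\bar X_t\|\le2W_t,\qquad |\bar Y_t-\bar w_t|\le\kappa W_t,\qquad |\bar Y_t|\ge\tfrac12\eta\kappa^2W_t. \tag{8}$$

*Proof.* By (5) and induction, $|\bar Y_s|\le2W_t$ and $\bar Y_s=\bar w_s+O(\eta W_t)$ for $s\le t$.

Let $t_n\le t<t_{n+1}$. By (R1), each of $x_{n-h},\dots,x_{n+1}$ is at least $\delta'W_t$. If $t=t_n$, then $\bar Y_t\ge\delta'W_t/2$, so $t+1$ is closed. Otherwise
$$\bar Y_t=-\eta\big(\Gamma+O(\eta W_t)\big),\qquad \Gamma=\sum_\ell\gamma_\ell\bar w_{t+1-\ell}.$$
There are three cases.

- If $t+1=t_{n+1}$, the guard of $q_{n+1}$ is at least $\delta'W_t/4$. Hence $\Gamma\ge(\delta'/4-h\kappa)W_t=\delta'W_t/8$.
- If some scheduled time lies at a forbidden lag before $t+1$, then $\Gamma\le(3NQ-K\delta')W_t\le-W_t$.
- In the remaining case, $t+1-t_n<G+D$ has level 1. Lemma 3, applied to $t_{n-2},t_{n-1},t_n,t+1$, shows that this lag is an edge from $q_n$ to a successor other than $q_{n+1}$. That successor has phase 0, and its guard is nonpositive by (R2). Hence $\Gamma\le-\kappa\delta'W_t$.

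This gives the required signs and (8). Equation (6) then holds by (7). ∎

### 2.3 Every large path runs the automaton or collapses

For a path of (1), put $M_0=\|X_0\|$ and $M_t=\max(\theta M_{t-1},|Y_t|)$. Note that $\|X_t\|\le\theta^{-p}M_t$.

**Proposition 5.** There is $C\ge2$ with the following property. Let $L\le\infty$ and $M_0>0$, and suppose that $|\varepsilon_s|\le E\le\eta^2M_t$ for all $s,t\le L$. Up to time $L$, the path passes through the following stages. Either of the first two may last for the whole remaining time.

1. **Waiting.** Up to and including a time $t_0$, $M_t\le C\theta^tM_0$.
2. **Train.** There are times $t_0<t_1<\cdots$ with gaps at most $N$, where $t_1,t_2,\dots$ are the successive open times after $t_0$. Between them $M$ decreases, and
$$M_{t_n}/2\le w_{t_n}\le2M_{t_n},\qquad M_{t_{n+1}}\le CM_{t_n}.$$
From $n=3N$ on, these times form a schedule whose phase-0 values are a run with error $CE$.
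3. **Collapse.** If $s$ is the last time of the train, then $M_{s+k}\le\theta^kM_s+EC^k$ whenever $s+k\le L$.

*Proof.* **Step 1: basic estimates.** Equation (1) gives $M_t\le CM_{t-1}$. Equation (5) gives

$$w_s=Y_s+O(\eta M_{t-1})\qquad(t-N\le s\le t). \tag{9}$$

Suppose $s\ge0$ and $Y_s\le0$. Solving (6) at time $s+1$ for $w_s$ gives $w_s=O(\eta M_{s+1})$. By (9), we therefore have $w_s\ge-O(\eta M_{s+1})$ whatever the sign of $Y_s$.

If $t\ge N$ is open, then (5) and (9) give

$$\sum_\ell\gamma_\ell w_{t-\ell}\ge w_{t-1}/\eta-O(\eta M_{t-1}). \tag{10}$$

Insert this into (6), and use (4) and the lower bound on $w_s$:

$$w_t\ge\sum_\ell(c_\ell-\gamma_\ell)w_{t-\ell}-O(\eta M_{t-1})\ge\kappa\max_\ell w_{t-\ell}-O(\eta M_{t-1}). \tag{11}$$

**Step 2: records.** Call $s\ge N$ a *record* if $|Y_s|=M_s$, positive or negative according to the sign of $Y_s$. After a negative record, $w_{s+1}=M_s/\eta+O(M_s)$, so $s+1$ is a positive record. Let $t_0$ be the first positive record. At every nonrecord $t\ge N$ we have $M_t=\theta M_{t-1}$, which proves the waiting bound.

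At a positive record $s$, we have $w_s=(1+O(\eta))M_s$, and $s+1$ is closed. At a closed time $t$, $Y_t=O(\eta M_{t-1})$, so $M_t=\theta M_{t-1}$.

Suppose the next open time $t$ after $s$ is at most $s+N$. Then $M_{t-1}\le M_s\le2w_s$, and (11) gives

$$w_t\ge\tfrac\kappa2\max_\ell w_{t-\ell}\ge\tfrac\kappa4M_s. \tag{12}$$

By (9) and $\theta=\kappa/5$, the time $t$ is again a positive record. Repeating this defines the train. It ends when one of its times is followed by $N$ closed times.

**Step 3: only allowed lags occur.** Write $x_n=w_{t_n}$. For $n\ge N$, each $w_s$ with $s\in[t_n-N,t_n)$ is either some $x_{n-j}$ or a noise term of size at most $2\eta^2x_{n-1}$. In particular, $w_{t_n-1}$ is a noise term. Summing over those $j\ge1$ with $t_n-t_{n-j}\le N$, equations (6) and (10) give

$$x_n=\sum_jc_{t_n-t_{n-j}}x_{n-j}+O(\eta x_{n-1}), \tag{13}$$

$$\Gamma_n:=\sum_j\gamma_{t_n-t_{n-j}}x_{n-j}\ge-\tfrac\kappa2x_{n-1}. \tag{14}$$

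By (12) at $t_{n-1}$, each $x_{n-j}$ in these sums is at most $2x_{n-1}/\kappa$. Hence $x_n\le Hx_{n-1}$, and the positive terms of $\Gamma_n$ total at most $Hx_{n-1}$.

For $n\ge2N$, it follows that each $x_{n-j}$ in the sums is at least $H^{-N}x_{n-1}$. A forbidden lag would give $\Gamma_n\le-Hx_{n-1}$, contradicting (14). If $t_n-t_{n-1}$ had level at least 2, then (3) would give $\Gamma_n\le-\kappa x_{n-1}$, again a contradiction.

So every gap with $n\ge2N$ is an edge. By Lemma 3 and the absence of 2-cycles, these edges form one walk, traversed either forwards or backwards.

**Step 4: the walk goes forwards.** Suppose the train reaches index $3N$ and goes backwards, so that gap $n$ is an edge $q_n\to q_{n-1}$. For $n\ge2N+h$, the coefficients of $x_{n-j}$ in (13) and (14) are $\alpha_{q_{n-j},j}$ and $\beta_{q_{n-j},j}-\kappa$.

Choose such an $n<3N$ with $q_n$ of phase 1. Then $q_{n-j}$ has phase $1+j\bmod3$. The table shows that $\alpha_{q_{n-j},j}$ equals 1 for $j=1$ and 0 otherwise. Thus $x_n=(1+O(\eta))x_{n-1}$, and by (3),
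$$\Gamma_{n+1}\le x_n/4-x_{n-1}/2\le-x_n/5.$$
This contradicts (14). The times therefore form a schedule, and (7) gives the run.

**Step 5: collapse.** We have $|w_t|\le E$ for $s<t\le s+N$. Whatever the later regimes, (6) then gives $|w_{s+k}|\le EC^k$ for $k\ge1$. By (9), $M_t\le\theta M_{t-1}+|w_t|$. Summing and enlarging $C$ finishes the proof. ∎

## 3. A universal machine with a timer

A *stack machine* has finitely many states and two stacks, each an infinite word over $\{-1,+1\}$. Each state either pushes a specified symbol on a specified stack and moves to a specified state, or pops a specified stack and branches on the symbol. Such machines simulate Turing machines by holding the two halves of the tape.

Fix a universal stack machine $\mathcal U$ that never halts. Its finite control contains a *flag*, which the interpreted program can raise and lower. Its input is a finite word $\omega$ on stack 1, and all other stack entries are $-1$. It discards a prefix $(+1)^k(-1)$ and interprets the rest as a program. Let
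$$\mathcal F(\omega)=\{n:\text{the flag is up after }n\text{ steps}\}.$$

Encode a stack $b_1b_2\cdots$ by the number $2\sum_i b_i4^{-i}$. This code has sign $b_1$ and modulus in $[1/3,2/3]$. The initial codes are a rational number $r=r(\omega)$ and $-2/3$.

**Moves.** We use five real registers: a scale $z$, stack registers $\xi_1,\xi_2$, a memory $\mu$ and a timer $\tau$. Each state $\sigma$ of $\mathcal U$ gives two control nodes, $\sigma$ and $\sigma^*$. Let $\sigma_0$ be the initial state and put $B=2^{40}$. The moves are:

| Move | Control | Test | Update |
|---|---|---|---|
| tick | $\sigma\to\sigma^*$ | $z-4\tau$ | $\tau\leftarrow B\tau$ |
| push $b$ on stack $i$ | $\sigma^*\to$ next state | $z$ | $\xi_i\leftarrow(\xi_i+2bz)/4$ |
| pop $b$ from stack $i$ | $\sigma^*\to$ next state for $b$ | $b\xi_i$ | $\xi_i\leftarrow4\xi_i-2bz$ |
| reset | $\sigma\to\sigma_0$, if the flag is up in $\sigma$ | $4\tau-z$ | (15) |

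The pushes and pops are those prescribed by $\mathcal U$. The reset is

$$(z,\xi_1,\xi_2,\mu,\tau)\leftarrow\big(2Bz,\ 2Brz,\ -\tfrac43Bz,\ 2\mu,\ 2\mu\big). \tag{15}$$

A *round* is a tick followed by a push or a pop.

**The automaton.** Each move becomes a path of nine vertices, called a *block*. Its last vertex is joined to the first vertex of every move that can follow it. The nine outputs $u_k$ are the test, evaluated on the old registers, followed by
$$z+\xi_1,\ z-\xi_1,\ z+\xi_2,\ z-\xi_2,\ z+\mu,\ z-\mu,\ z+\tau,\ z-\tau,$$
evaluated on the updated registers.

The old registers are read from the last eight outputs of the preceding block. The register $z$ is half the sum of the first pair, and the others are half the differences of their pairs. Every output is thus a linear form in the previous $m=16$ outputs.

Take $Q=4B$ and $\delta=(2B)^{-3}$. The graph, $m$, $Q$ and $\delta$ do not depend on $r\in[-1,1]$, and the $a_{v,j}$ are affine in $r$. Section 2 therefore gives a fixed order $p$ and a curve $(\phi(r),\psi(r))$ of the form stated in Theorem 1.

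**Theorem 6.** Consider the model at $r=r(\omega)$, with admissible noise.

- (a) If $\mathcal F(\omega)$ is finite, the model is geometrically ergodic.
- (b) If $\mathcal F(\omega)$ is cofinite, the model is explosive.
- (c) If the noise is standard Gaussian and $\mathcal F(\omega)$ contains the integer interval $[T,2^{2^{T^2}}]$ for infinitely many $T$, the model is not stationary.

From now on, all constants may depend on the model, including $\eta$ and $\omega$, and on the noise law.

The $p$-step transition density of $X$ is a product of $p$ values of $f$. It is bounded above, and bounded away from zero on compact subsets of $\mathbb R^p\times\mathbb R^p$. Hence $X$ is Lebesgue-irreducible and aperiodic, and compact sets are small.

## 4. Proof of Theorem 6(a)

Choose an integer $n_0\ge1$ larger than every element of $\mathcal F(\omega)$. Let $\|X_0\|=R$ be large, and put
$$E=R^{1/10},\qquad L=\lfloor\log^2R\rfloor,\qquad n^*=\lceil4\log_BR\rceil.$$
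Then $B^{n^*}\ge R^4$ and $2^{n^*}\le2R^{1/10}$.

**Two exceptional events.** The first is that $|\varepsilon_t|>E$ for some $t\le L$. It has probability $O(L/E)$.

For the second, fix a time $1\le s\le L$. Fix also a schedule that starts at time $s$ with the last output of a block and then performs $n^*$ rounds without a reset. There are $O(L2^{n^*})$ such choices. Start from $X_{s-1}$, impose this schedule, and let $\tau^*$ be the timer read from its last block.

Given $X_{s-1}$, the variable $\tau^*$ is affine in $\varepsilon_s,\varepsilon_{s+1},\dots$. Increasing $\varepsilon_s$ by one changes the initial timer by $-1/2$ and changes no other register. By (7), the coefficient of $\varepsilon_s$ in $\tau^*$ is $-B^{n^*}/2$. Therefore
$$\mathbb P(|\tau^*|\le R^2)\le4\|f\|_\infty R^{-2}.$$

The second exceptional event is that $|\tau^*|\le R^2$ for at least one choice. For large $R$, the two events together have probability at most $R^{-1/20}$.

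**Claim.** There are constants $A$ and $\chi\in(0,1/2]$ such that, for large $R$ and outside the exceptional events, $\|X_t\|\le R^{1-\chi}$ for some $t\le A\log R$.

*Proof.* Suppose not. Then $M_t\ge\theta^pR^{1/2}$ on $[0,A\log R]$, and Proposition 5 applies on this interval. For large $R$ the interval lies in $[0,L]$, so the constants below do not depend on $A$ or $\chi$.

The waiting stage lasts $O(\log R)$ steps and ends with $M=O(R)$. After boundedly many further steps, the train, if it continues, follows the blocks of the automaton. From then on:

- each register update is correct up to $O(E)$;
- the test of each executed move is at least $-O(E)$;
- $|\xi_i|,|\mu|,|\tau|\le z+O(E)$, because the outputs are positive;
- $z\ge C^{-1}R^{1/2}$, because the last output of a block is at least $M/2$.

Until reset number $n_0+2$, we have $z=O(R)$ and hence $|\tau|\le R^2$. Since the second exceptional event does not occur, this part of the train never performs $n^*$ consecutive rounds.

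After each of these resets, the train simulates $\mathcal U$ correctly on $\omega$. To see this, let $r_i$ be the code of the true stack $i$. The discrepancy $\xi_i-r_iz$ is $O(E)$ just after the reset. Each correct round multiplies it by at most four and adds $O(E)$. It therefore stays
$$O(4^{n^*}E)=O(R^{3/10})=o(z).$$
A wrong pop would have test at most $-z/3+o(z)$, which is impossible. Consequently the next reset can come only after $n$ rounds with $n\in\mathcal F(\omega)$, and so $n<n_0$.

Each reset divides $\mu/z$ by $B$, and the accumulated error in this ratio is $o(1)$. Just after reset number $n_0+1$, we thus have $|\tau|/z\le B^{-n_0-1}+o(1)$. During the next $n_0$ rounds, $\tau/z\le1/B+o(1)$, so the reset test fails. There is no further reset.

The train therefore ends at a time $s=O(\log R)$ with $M_s=O(R)$. Apply the collapse bound with $k=\lfloor\log R/(4\log C)\rfloor$, where $C$ is the constant of Proposition 5. This gives $\|X_{s+k}\|=O(R^{1-\chi_1})$ for a constant $\chi_1\in(0,1/2]$. Taking $A$ large and $\chi=\chi_1/2$ yields a contradiction. ∎

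**Drift.** Let $S$ be the smaller of $\lceil A\log R\rceil$ and the first time at which $\|X_t\|\le R^{1-\chi}$. The linear growth of (1) gives $\mathbb E(1+\|X_S\|)\le R^{C'}$ for a constant $C'$.

Put $V(x)=\max(1,\|x\|)^a$ with $0<a\le\min\{1/2,\,1/(40C')\}$. The claim, together with the Cauchy–Schwarz and Jensen inequalities, gives
$$\mathbb EV(X_S)\le R^{a(1-\chi)}+R^{-1/40+C'a}\le2R^{a(1-\chi)}.$$
Choose $\lambda>1$ so close to 1 that $\lambda^S\le R^{a\chi/2}$ for all large $R$. Then
$$\mathbb E_x[\lambda^SV(X_S)]\le V(x)$$
for all $x$ outside some closed ball $\mathcal D$.

Iterating with the strong Markov property, and using $V\ge1$, shows that the hitting time $T_{\mathcal D}$ satisfies $\mathbb E_x\lambda^{T_{\mathcal D}}\le V(x)$. The return time to $\mathcal D$ thus has an exponential moment that is finite from every state and bounded on $\mathcal D$. For an irreducible aperiodic chain and a small set, this implies geometric ergodicity [16, Chapter 15]. ∎

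## 5. Proof of Theorem 6(b) and (c)

Suppose $[T,T']\subset\mathcal F(\omega)$, where $2\le T<T'\le\infty$. Let $\rho\ge1$ be a large constant, chosen below.

**An exact run.** *Epoch $n$* starts at control node $\sigma_0$ with
$$z=z_n:=\rho(2B)^n,\qquad \xi_1=rz,\qquad \xi_2=-\tfrac23z,\qquad \mu=\tau=\frac z{2B^n}.$$
It performs $n$ correct rounds, after which $\tau=z/2$. If $n\in\mathcal F(\omega)$, it then resets, which starts epoch $n+1$.

In the resulting run through epochs $T,\dots,T'$, every output lies between $z/3$ and $5z/3$ for the current $z$. Every competing test is negative. The scale never decreases, and it changes at most twice in any 17 steps of the automaton. The run is therefore regular.

Place index 0 at the last output of the reset that starts epoch $T+1$. More than $2m$ outputs precede it. Let $\bar Y$ be the path given by Proposition 4, and put
$$\mathcal O_T=\{x:\|x-\bar X_0\|<1\}.$$

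**The noisy path follows it.** By Markov's inequality, there is $C_0$ such that, with probability at least $1/2$, $|\varepsilon_t|\le C_0t^2$ for all $t\ge1$. Work on this event. Start in $\mathcal O_T$, impose the schedule of $\bar Y$, and write $\Delta$ for the difference from the exact path. The constants below do not depend on $T$, $T'$ or $\rho$.

The initial differences are $O(1)$. Epoch $n$ has $O(n)$ moves and ends by time $O(n^2)$. By (7), each of its moves adds an error $O(n^4)$. At the starts of successive epochs,
$$\Delta z_{n+1}=2B\,\Delta z_n+O(n^5),\qquad \Delta\mu_{n+1}=2\Delta\mu_n+O(n^5).$$
Hence $\Delta z=O((2B)^n)$ and $\Delta\mu=O(2^n)$ throughout epoch $n$.

The timer starts with error $O(2^n)$ and undergoes $n$ ticks, so $\Delta\tau=O((2B)^n)$. As in Section 4, $\Delta\xi_i-r_i\Delta z=O(4^nn^4)$.

Thus $\Delta w_t=O((2B)^n)=O(W_t/\rho)$ during epoch $n$. Since $W_t$ is nondecreasing and $\eta\sum|\gamma_\ell|\le1/2$, equation (5) gives $\Delta Y_t=O(W_t/\rho)$. By (8), we can fix $\rho$ so that

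$$|\Delta Y_t|\le|\bar Y_t|/2\quad\text{throughout the run}. \tag{16}$$

The imposed path then has the same signs as $\bar Y$, so it is the actual solution of (1). From every point of $\mathcal O_T$, therefore, the actual path satisfies (16) with probability at least $1/2$.

**Part (b).** Take $T'=\infty$ and put $g(x)=\mathbb P_x(\|X_t\|\to\infty)$. By (8) and (16), $g\ge1/2$ on $\mathcal O_T$. Hence $g$ is bounded away from zero on every compact set.

By Lévy's zero–one law, $g(X_t)\to0$ a.s. on the event $\|X_t\|\not\to\infty$. But on that event some compact set is visited infinitely often. The event is therefore null.

**Part (c).** Suppose $\pi$ is invariant, and take $T'=2^{2^{T^2}}$. Under (16), at the deterministic time when epoch $n$ starts, $Y_t$ lies in $J_n=[z_n/10,10z_n]$. Invariance gives
$$\pi(x_1\in J_n)\ge\pi(\mathcal O_T)/2\qquad(T<n\le T').$$
The intervals $J_n$ are disjoint, so $\pi(\mathcal O_T)\le2/(T'-T)$.

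On the other hand, $\mathcal O_T$ is a unit ball at distance $O((2B)^T)$ from the origin. Using the Gaussian $p$-step density from a fixed compact set of positive $\pi$-measure, we get
$$\pi(\mathcal O_T)\ge\exp\big(-C(2B)^{2T}\big).$$
These two bounds are incompatible for large $T$. ∎

## 6. Proof of Theorem 1

**Membership in Σ⁰₂.** Let $X_0$ be uniform on the unit cube, and let $\nu_t$ be the law of $X_t$. We claim that (1) is stationary if and only if

$$\exists k\ \forall t:\quad \nu_t(\|x\|\le k)\ge\tfrac12. \tag{17}$$

An invariant probability $\pi$ has a density bounded away from zero on the cube. So $\nu_0\le C\pi$, and hence $\nu_t\le C\pi$ for all $t$. This gives (17).

Conversely, the laws $\nu_t$ with $t\ge p$ have uniformly bounded densities. Let $\nu$ be a weak-* limit in $L^\infty$ of their Cesàro averages. Under (17), its mass lies in $[1/2,1]$. If $P$ is the transition kernel, then restricting to compact sets and passing to the limit gives $\nu P\le\nu$. The two sides have equal mass, so $\nu P=\nu$. This proves the claim.

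For rational coefficients and Gaussian noise, the probability in (17) is the measure of a computable finite union of rational polyhedra under a product of uniform and Gaussian laws. It can be computed to any precision. Failure of the inequality is therefore semidecidable, and (17) is a Σ⁰₂ condition.

**Hardness.** The set of programs $e$ that enumerate a finite set is Σ⁰₂-complete [19]. Given $e$, construct an input $\omega_e$ whose program runs $e$ with the flag down. Whenever a new element is enumerated, the program does the following.

1. It raises the flag.
2. It computes the step $T$ of $\mathcal U$ at which this raising occurred, by simulating $\mathcal U$ on $\omega_e$ up to that raising.
3. It waits at least $2^{2^{T^2}}$ steps, lowers the flag, and resumes running $e$.

Kleene's recursion theorem supplies the self-reference, with $\omega_e$ computable from $e$.

If $e$ enumerates a finite set, Theorem 6(a) applies. Otherwise Theorem 6(c) applies. Thus $e\mapsto r(\omega_e)$ is the required reduction, which proves part 1.

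**Part 2.** Given a program $e$, keep the flag down until $e$ halts, and up thereafter. By Theorem 6, the model is geometrically ergodic if $e$ does not halt, and explosive if it does. An algorithm violating the first assertion would semidecide nonhalting, which is impossible. Exchanging up and down proves the second assertion.

**Part 3.** The codes of inputs with prefix $(+1)^k(-1)$ lie in disjoint intervals for different $k$. Each of these intervals contains both a stationary parameter and an explosive one. The stationary values of $r$ therefore do not form a finite union of points and intervals, as they would if the region were semialgebraic. ∎

## 7. Proof of Theorem 2

Hooper [13] proved that it is undecidable whether a Turing machine has an infinite computation from some configuration, with arbitrary state and arbitrary infinite tape.

Convert the Turing machine into a stack machine with halting states. Encode tape symbols by binary blocks of fixed length, reading every block as some symbol, and implement each step by a loop-free sequence of pops and pushes. The stack machine has an infinite computation if and only if the Turing machine does.

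Build the automaton of Section 3 using only the registers $z,\xi_1,\xi_2$ and the push and pop moves. Halting states have no moves. Apply Section 2 with $\delta=1/5$ and zero noise. The result is a computable pair of rational companion matrices, switched as in Theorem 2.

An infinite computation gives an infinite regular run with $z=1$. By Proposition 4, some trajectory does not converge to zero.

Conversely, suppose some trajectory does not converge to zero. Proposition 5, with $E=0$ and $L=\infty$, shows that its train is infinite. This gives an infinite run with error zero, and positivity of its outputs gives $\xi_i/z\in(-1,1)$.

The maps $\varphi_b(y)=(y+2b)/4$, $b=\pm1$, send $(-1,1)$ to disjoint subintervals. Assign an infinite word to each $y\in(-1,1)$ as follows. If $y=\varphi_b(y')$ with $y'\in(-1,1)$, the word of $y$ is $b$ followed by the word of $y'$. If there is no such $b$, the word is constantly $-1$.

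Under this assignment, each push or pop in the run is the same operation on the words of $\xi_1/z$ and $\xi_2/z$. The stack machine therefore has an infinite computation. Hence all trajectories converge to zero exactly when the Turing machine has no infinite computation. ∎

## References

1. B. Baeumer and C. Kresin. Undecidability of stationarity for signed ReLU Hawkes processes. arXiv:2612.04766 (2026).
2. V. Blondel, O. Bournez, P. Koiran, C. Papadimitriou and J. Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. *Theoret. Comput. Sci.* 255 (2001).
3. V. Blondel, O. Bournez, P. Koiran and J. Tsitsiklis. The stability of saturated linear dynamical systems is undecidable. *J. Comput. System Sci.* 62 (2001).
4. V. Blondel and J. Tsitsiklis. Complexity of stability and controllability of elementary hybrid systems. *Automatica* 35 (1999).
5. T. Boucher and D. Cline. Stability of cyclic threshold and threshold-like autoregressive time series models. *Statist. Sinica* 17 (2007).
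6. K. S. Chan and G. Goracci. On the ergodicity of first-order threshold autoregressive moving-average processes. *J. Time Ser. Anal.* 40 (2019).
7. K. S. Chan, J. Petruccelli, H. Tong and S. Woolford. A multiple-threshold AR(1) model. *J. Appl. Probab.* 22 (1985).
8. K. S. Chan and H. Tong. On the use of the deterministic Lyapunov function for the ergodicity of stochastic difference equations. *Adv. Appl. Probab.* 17 (1985).
9. R. Chen and R. Tsay. On the ergodicity of TAR(1) processes. *Ann. Appl. Probab.* 1 (1991).
10. D. Cline and H. Pu. Stability and the Lyapounov exponent of threshold AR-ARCH models. *Ann. Appl. Probab.* 14 (2004).
11. J. Duffy, S. Mavroeidis and S. Wycherley. Stationarity with occasionally binding constraints. arXiv:2307.06190.
12. D. Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. *Math. Oper. Res.* 27 (2002).
13. P. Hooper. The undecidability of the Turing machine immortality problem. *J. Symbolic Logic* 31 (1966).
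14. D. Li, S. Ling and H. Tong. On moving-average models with feedback. *Bernoulli* 18 (2012).
15. S. Ling and H. Tong. Testing for a linear MA model against threshold MA models. *Ann. Statist.* 33 (2005); arXiv:math/0603040.
16. S. Meyn and R. Tweedie. *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.
17. J. Petruccelli and S. Woolford. A threshold AR(1) model. *J. Appl. Probab.* 21 (1984).
18. H. Siegelmann and E. Sontag. On the computational power of neural nets. *J. Comput. System Sci.* 50 (1995).
19. R. Soare. *Recursively Enumerable Sets and Degrees*. Springer, 1987.
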